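\documentclass[11pt,a4paper]{amsart}
\usepackage[scale=0.8]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[thm]
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Stability of Efficient Equilibria in Multiple Populations: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of \citet{TJ24} that, when preferences evolve in two populations,
every Pareto-efficient strict Nash equilibrium is stable.
We first bound one player's gain by a fixed multiple of the other's loss,
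and then show that a weighted sum of the mutants' fitness advantages is nonpositive.
The proof covers all degrees of observability at once, and it yields an explicit uniform invasion barrier.
The same weighted-sum criterion gives the stability of strict union Nash equilibria in $n$ populations.
\end{abstract}
\maketitle


\section{Introduction}

The \emph{indirect evolutionary approach} separates what individuals want from what makes them reproduce.\footnote{%
The approach goes back to \citet{GY92}.}
Preferences determine how a game is played, and the resulting material payoffs determine which preferences spread.
\citet{DEY07} study this process in a single population, admitting all preferences and any probability of observing the opponent's.
They show, among other things, that efficient strict Nash equilibria of symmetric two-player games are stable.

\citet{TJ24} carry the model over to games in which each player position has its own population.
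Their criterion follows \citet{Cre92}: a group of entrants is repelled if it does worse than the incumbents in at least one population.
Their central sufficiency theorem states that \emph{a Pareto-efficient strict Nash equilibrium of a two-player game is stable}.
They prove it for observable preferences, and then extend it to partial observability.\footnote{%
See Sections~3 and~5 of \citet{TJ24}.
With observable preferences, they also show that Pareto efficiency is necessary, by a short ``secret handshake'' argument in the manner of \citet{Rob90}.
We neither use nor reprove that result.
Stability against several mutant types per population is the subject of \citet{TJ18}.}

The difficulty is that one invasion barrier must work for all post-entry equilibria.
When two mutants meet, Pareto efficiency says that a gain for one is a loss for the other.
But the loser can be compensated if the winner also harms the loser's incumbent rivals, and a small loss is cheap to compensate.
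One therefore has to exclude losses that are negligible relative to the gains.
Since the set of payoffs attainable by independent randomization need not be convex, a separating line is not available for this purpose.

The original proof, which is the only one known to us, argues by contradiction.
It extracts a sequence of successful invasions with vanishing population shares, and divides the analysis into three cases.
Two of them, after further subdivision, are reduced to a theorem of \citet[Section~5]{TJ17}:
a Pareto-efficient payoff pair cannot be approached from the lower right along a horizontal tangent.
That theorem rests in turn on a study of the extreme points of non-convex payoff regions.

Our proof has two steps, and it needs no sequences of invasions and no theory of payoff regions.
First, we show that the ratio of gain to loss at a mixed-strategy profile obeys the obvious bound $K$ for pure profiles.
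The reason is that a profile violating the bound can be moved, along two line segments, to a pure profile that still violates it.
Second, we add the fitness advantages of the two mutant types, scaled so that the loser's payoff counts $K$ times as much as the winner's.
The sum is nonpositive whenever both population shares are below $1/(1+K^2)$, and the theorem follows.

Several ingredients have earlier sources.
Incumbents with a dominant action are used by \citet{DEY07} and \citet{TJ24}.
A bound on gain-to-loss ratios is what \citet{Geo68} calls \emph{proper efficiency}, and \citet{Ise74} shows that it is automatic for linear problems.
Passing to pure strategies one player at a time is a standard device, which \citet{TJ17} apply to extreme points.
Finally, \citet{TJ24} use a weighted sum of fitness differences for their $n$-player theorem,
and they note that it is unclear whether this method yields a uniform barrier in the two-player theorem.
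What we add is the path argument, together with the observation that the method succeeds once the weights may depend on which mutant loses.

Section~\ref{sec:model} recalls the model and states the weighted-sum criterion.
Sections~\ref{sec:perfect} and~\ref{sec:partial} treat perfect and partial observability, and Section~\ref{sec:conclusion} concludes.
The proofs are in Appendix~\ref{sec:proofs}; the only outside result they use is the existence of mixed equilibria in finite games \citep{Nas51}.


\section{The Model}\label{sec:model}

The model is that of \citet{TJ24}, written in a form that covers all degrees of observability.

\subsection*{Objective and Subjective Games}

The \emph{objective game} $G$ has players $N=\{1,\dots,n\}$, finite action sets $A_i$,
and fitness functions $\pi_i\colon A\to\mathbb{R}$, where $A=\prod_{i\in N}A_i$.
Every function on $A$ is extended by expectation to the set $\prod_{i\in N}\Delta(A_i)$ of mixed-strategy profiles.
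A profile $a^*\in A$ is a \emph{strict Nash equilibrium} if $\pi_i(a_i,a^*_{-i})<\pi_i(a^*)$ for all $i$ and all $a_i\neq a_i^*$.
It is \emph{Pareto efficient} if no mixed-strategy profile $\sigma$ satisfies $\pi_i(\sigma)\geq\pi_i(a^*)$ for all $i$, with at least one strict inequality.

A \emph{type} is a utility function in $\mathbb{R}^A$.
Population $i$ is a finitely supported distribution $\mu_i$ of types, and a match $\theta=(\theta_1,\dots,\theta_n)$ is drawn from the product distribution $\mu$.
Privately and independently, each player observes $\theta$ with probability $p\in[0,1]$, and otherwise knows only his own type.
Player~$i$ uses a mixed strategy $b_i(\theta)$ in the first case and $s_i(\theta_i)$ in the second;
we omit $s$ if $p=1$, and $b$ if $p=0$.
By independence, play in the match $\theta$ is the mixed-strategy profile $z(\theta)$ given by
\begin{equation}\label{eq:z}
z_i(\theta)=p\,b_i(\theta)+(1-p)\,s_i(\theta_i).
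\end{equation}

The pair $(b,s)$ is an \emph{equilibrium} of this \emph{subjective game} if each $b_i(\theta)$ maximizes $\theta_i(\,\cdot\,,z_{-i}(\theta))$,
and each $s_i(\theta_i)$ maximizes $\sum_{\theta_{-i}}\mu_{-i}(\theta_{-i})\,\theta_i(\,\cdot\,,z_{-i}(\theta))$.
The triple $(\mu,b,s)$ is then a \emph{configuration}, and its \emph{aggregate outcome} is the distribution it induces on $A$.
The \emph{average fitness} of a type $\theta_i$ is
\[
\varPi_{\theta_i}=\sum_{\theta_{-i}}\mu_{-i}(\theta_{-i})\,\pi_i\big(z(\theta_i,\theta_{-i})\big).
\]
A configuration is \emph{balanced} if all types within each population have the same average fitness.

\subsection*{The Stability Concept}

Let $J\subseteq N$ be nonempty.
In an \emph{entry}, a mutant type $\wt\theta_j\notin\supp\mu_j$ takes a share $\varepsilon_j\in(0,1)$ of each population $j\in J$,
so that $\mu_j$ becomes $(1-\varepsilon_j)\mu_j+\varepsilon_j\delta_{\wt\theta_j}$.
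Put $\|\varepsilon\|=\max_{j\in J}\varepsilon_j$.
A post-entry equilibrium $(\wt b,\wt s)$ is \emph{within $\eta$} of $(b,s)$ if, for all $\theta\in\supp\mu$ and $i\in N$,
the strategies $\wt b_i(\theta)$ and $\wt s_i(\theta_i)$ lie within Euclidean distance $\eta$ of $b_i(\theta)$ and $s_i(\theta_i)$, respectively.
It is \emph{focal} if this holds with $\eta=0$.

\begin{Def}\label{def:stable}
A balanced configuration is \emph{stable} if, for every $J$, all mutant types $(\wt\theta_j)_{j\in J}$, and every $\eta>0$,
there are $\bar\epsilon\in(0,1)$ and $\bar\eta\in[0,\eta)$ with the following property, where $\bar\eta=0$ is required if $p=1$.
Whenever $\|\varepsilon\|<\bar\epsilon$, post-entry equilibria within $\bar\eta$ exist, and each of them satisfies one of two conditions:
\begin{enumerate}[label=(\roman*)]
\item\label{c:out} in some population $j\in J$, the mutant has a strictly lower average fitness than every incumbent;
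\item\label{c:equal} in every population, all types have the same average fitness.
\end{enumerate}
A strategy profile is \emph{stable} if it is the aggregate outcome of a stable configuration.\footnote{%
For $p=1$, \citet{TJ24} do not list balance and existence among the requirements, since both are automatic in that case.}
\end{Def}

Fix $a^*\in A$, and let $\theta_i^*(a)$ be $1$ if $a_i=a_i^*$ and $0$ otherwise.
The \emph{committed configuration} for $a^*$ is the one in which each population $i$ consists of $\theta_i^*$ alone.
Since $a_i^*$ is strictly dominant for $\theta_i^*$, an incumbent plays $a_i^*$ in every equilibrium, whoever his opponents are.
Given an entry and a post-entry equilibrium, let $\wt z$ be defined as in~\eqref{eq:z}, and let
\[
D_j=\varPi_{\wt\theta_j}-\varPi_{\theta_j^*}\qquad(j\in J)
\]
be the mutants' post-entry fitness advantages.
We call $\bar\epsilon\in(0,1)$ a \emph{uniform invasion barrier} if \ref{c:out} or~\ref{c:equal} holds
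for every entry with $\|\varepsilon\|<\bar\epsilon$ and every post-entry equilibrium.

\begin{lem}\label{lem:criterion}
Consider the committed configuration for $a^*$, and let $\bar\epsilon\in(0,1)$.
Suppose that for every entry with $\|\varepsilon\|<\bar\epsilon$ and every post-entry equilibrium,
there are weights $\lambda_j>0$ such that $\sum_{j\in J}\lambda_jD_j\leq0$.
Then $\bar\epsilon$ is a uniform invasion barrier, and $a^*$ is stable.
\end{lem}

From now on we measure fitness relative to $a^*$, writing $u_i=\pi_i-\pi_i(a^*)$.
If all the $u_i$ vanish identically, then \ref{c:equal} always holds and $a^*$ is stable, so we exclude this case.
Let $M$ and $m$ be the largest and the smallest of the nonzero numbers $|u_i(a)|$, for $i\in N$ and $a\in A$, and put $K=M/m\geq1$.
Then, for every \emph{pure} profile $a$ and all $i,j\in N$,
\begin{equation}\label{eq:K}
u_j(a)<0\quad\Longrightarrow\quad|u_i(a)|\leq-K\,u_j(a).
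\end{equation}


\section{Perfect Observability}\label{sec:perfect}

In this section $p=1$, and we begin with two populations.
By~\eqref{eq:K}, a gain for one player at a pure profile is at most $K$ times any loss suffered by the other.
Pareto efficiency extends this bound to mixed profiles.
The idea is that, in the region where $u_1+Ku_2>0$, the function $u_1$ can never vanish, and so it keeps its sign along any path.

\begin{lem}\label{lem:tradeoff}
Let $G$ be a two-player game, and let $a^*$ be Pareto efficient.
If a mixed-strategy profile $\sigma$ satisfies $u_2(\sigma)\leq0$, then $u_1(\sigma)+Ku_2(\sigma)\leq0$.
The same holds with the players exchanged.
\end{lem}

\begin{Rem}
The proof works with any Pareto-efficient payoff pair in place of $\pi(a^*)$, if $K$ is computed from that pair.
Thus every such pair is properly efficient in the sense of \citet{Geo68}.
In particular, this recovers the horizontal-tangent theorem of \citet{TJ17}.
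\end{Rem}

Suppose that mutants enter both populations of the committed configuration.
Three kinds of matches involve a mutant, and we denote the profiles played in them by
\[
x=\wt z(\wt\theta_1,\theta_2^*)=(x_1,a_2^*),\qquad
y=\wt z(\theta_1^*,\wt\theta_2)=(a_1^*,y_2),\qquad
\sigma=\wt z(\wt\theta_1,\wt\theta_2).
\]
Relative to $\pi_1(a^*)$, the mutant $\wt\theta_1$ earns $(1-\varepsilon_2)u_1(x)+\varepsilon_2u_1(\sigma)$,
and the incumbent $\theta_1^*$ earns $\varepsilon_2u_1(y)$.
The second population is analogous.
With $r_i=(1-\varepsilon_i)/\varepsilon_i$, we therefore have
\begin{equation}\label{eq:D}
\frac{D_1}{\varepsilon_2}=r_2u_1(x)+u_1(\sigma)-u_1(y),\qquad
\frac{D_2}{\varepsilon_1}=r_1u_2(y)+u_2(\sigma)-u_2(x).
\end{equation}
In a suitable weighted sum of these two expressions, Lemma~\ref{lem:tradeoff} controls the terms in $\sigma$,
and strictness of the equilibrium controls the terms in $x$ and $y$.
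This gives the theorem of \citet{TJ24}, with an explicit barrier.

\begin{thm}\label{thm:two}
Let $p=1$, and let $a^*$ be a Pareto-efficient strict Nash equilibrium of a two-player game.
Then $a^*$ is stable, and its committed configuration has the uniform invasion barrier $1/(1+K^2)$.
\end{thm}

For committed configurations, no larger function of $K$ can serve as the barrier.

\begin{example}
Given $K\geq1$, consider the following objective game, for which $M=K$ and $m=1$ at $a^*=(a_{11},a_{21})$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{r|c|c|}
\multicolumn{1}{c}{}&\multicolumn{1}{c}{a_{21}}&\multicolumn{1}{c}{a_{22}}\\ \cline{2-3}
a_{11}&0,\ 0&-1,\ -1\\ \cline{2-3}
a_{12}&-1,\ -K&K,\ -1\\ \cline{2-3}
\end{array}
\]
The profile $a^*$ is a strict Nash equilibrium, and it is Pareto efficient because player~$2$ loses at every other profile.
Let the mutants have constant utility functions, so that any behavior is optimal for them.
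Take $\sigma=(a_{12},a_{22})$ and $y=a^*$, and let $x_1$ put probability $1/K$ on $a_{12}$.
Then~\eqref{eq:D} gives $D_2=0$ and $D_1/\varepsilon_2=K-r_2/K$.
Hence both \ref{c:out} and~\ref{c:equal} fail as soon as $\varepsilon_2>1/(1+K^2)$.
\end{example}

With three or more populations, a Pareto-efficient strict Nash equilibrium can be unstable.
\citet{TJ24} give examples, and they introduce the following stronger condition.

\begin{Def}
A profile $a^*\in A$ is a \emph{strict union Nash equilibrium} if $\sum_{i\in S}u_i(\sigma_S,a^*_{-S})<0$
for every nonempty $S\subseteq N$ and every $\sigma_S\in\prod_{i\in S}\Delta(A_i)$ other than $a_S^*$.
\end{Def}

For such a profile, let $\delta>0$ be the minimum of $-\sum_{i\in S}u_i(a_S,a^*_{-S})$ over all nonempty $S$ and all pure $a_S\neq a_S^*$.
The next theorem is also due to \citet{TJ24}, apart from the explicit barrier.
We keep their weights $\lambda_i=\varepsilon_i$, and shorten the calculation by grouping the terms by match from the start.

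\begin{thm}\label{thm:union}
Let $p=1$, and let $a^*$ be a strict union Nash equilibrium of an $n$-player game.
Then $a^*$ is stable, and its committed configuration has the uniform invasion barrier $\delta/(\delta+nM)$.
\end{thm}


\section{Partial Observability}\label{sec:partial}

Now let $p<1$.
A mutant who has not observed his opponents must behave in the same way in all matches, and this restricts the profiles $\wt z(\theta)$ that can arise.
Our estimates allow the mutants arbitrary mixed strategies in each match, so the restriction does not affect them.
We obtain the robustness theorems of \citet{TJ24}, with barriers that do not depend on $p$.

\begin{thm}\label{thm:allp}
The conclusions of Theorems~\ref{thm:two} and~\ref{thm:union} hold for every $p\in[0,1]$.
\end{thm}

The restriction can also make a Pareto-dominated outcome stable.
\citet[Section~5]{TJ24} show this for the game below by a limiting argument in four cases.
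A single weighted sum is again enough.

\begin{example}
Let $p<1$, and consider the strict Nash equilibrium $a^*=(a_{11},a_{21})$ of the following game.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{r|c|c|}
\multicolumn{1}{c}{}&\multicolumn{1}{c}{a_{21}}&\multicolumn{1}{c}{a_{22}}\\ \cline{2-3}
a_{11}&5,\ 5&0,\ 0\\ \cline{2-3}
a_{12}&0,\ 0&5,\ 10\\ \cline{2-3}
\end{array}
\]
A mutant entering alone has $D_j\leq0$.
For two mutants, put $\alpha=x_1(a_{12})$ and $q_i=\sigma_i(a_{i2})$.
Then $u_1(x)=u_2(x)=-5\alpha$ and $u_1(y)=u_2(y)\leq0$, and~\eqref{eq:z} gives $q_1\leq p+\alpha$.
Since $u_1(\sigma)\leq-5q_2(1-q_1)$ and $u_2(\sigma)\leq5q_2$, we have
$u_1(\sigma)+(1-p)u_2(\sigma)\leq5q_2(q_1-p)\leq-u_1(x)$.
By~\eqref{eq:D},
\[
\frac{D_1}{\varepsilon_2}+(1-p)\frac{D_2}{\varepsilon_1}\leq(r_2-2+p)\,u_1(x)+\big((1-p)r_1-1\big)u_2(y).
\]
If $\|\varepsilon\|<(1-p)/3$, then $r_i>2/(1-p)$ for both $i$, and the right-hand side is nonpositive.
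So $a^*$ is stable by Lemma~\ref{lem:criterion}.
\end{example}


\section{Conclusion}\label{sec:conclusion}

In a finite two-player game, Pareto efficiency already limits how much one player can gain per unit of the other's loss.
Given this limit, the stability of a strict Nash equilibrium reduces to one linear inequality between the mutants' fitness advantages.
The barrier $1/(1+K^2)$ reflects the two exchanges open to the mutants.
When they meet, one can gain up to $K$ per unit that the other loses.
He can then compensate the other by harming incumbents, up to $K$ per unit of his own cost.

The path argument depends on there being two payoffs, since only then does the vanishing of one of them force a Pareto improvement.
It therefore does not weaken the strict union condition for three or more populations.


\appendix
\section{Proofs of Theorems}\label{sec:proofs}

Throughout this appendix, the degree of observability $p\in[0,1]$ is arbitrary.

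\begin{proof}[Proof of Lemma~\ref{lem:criterion}]
If $\sum_{j\in J}\lambda_jD_j\leq0$ with positive weights, then either some $D_j$ is negative or all of them are zero.
The first alternative is~\ref{c:out}.
The second is~\ref{c:equal}, since each population outside $J$ has only one type.
So $\bar\epsilon$ is a uniform invasion barrier.

The committed configuration is balanced, and its aggregate outcome is $a^*$.
A post-entry equilibrium exists by Nash's theorem, applied to the finite game with one agent for each strategy $\wt b_i(\theta)$ and $\wt s_i(\theta_i)$.
Every such equilibrium is focal, because incumbents always play $a_i^*$.
Thus Definition~\ref{def:stable} is satisfied with $\bar\eta=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tradeoff}]
Put $h=u_1+Ku_2$, and suppose that $u_2(\sigma)\leq0<h(\sigma)$. Then $u_1(\sigma)>0$.
Choose $a_1\in A_1$ maximizing $h(\,\cdot\,,\sigma_2)$, and then $a_2\in A_2$ maximizing $h(a_1,\,\cdot\,)$.
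Follow the two line segments
\[
(\sigma_1,\sigma_2)\longrightarrow(a_1,\sigma_2)\longrightarrow(a_1,a_2)=a.
\]
On each segment $h$ is affine and nondecreasing, so $h>0$ on the whole path.
A point of the path with $u_1=0$ would thus have $u_2>0$, contrary to the Pareto efficiency of $a^*$.
By continuity, $u_1$ stays positive, and so $u_1(a)>0$.
Pareto efficiency now gives $u_2(a)<0$, and then~\eqref{eq:K} gives $h(a)\leq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We verify the hypothesis of Lemma~\ref{lem:criterion}.
If $J=\{j\}$, the mutant faces only $a^*_{-j}$, so $D_j\leq0$ because $a^*$ is a Nash equilibrium.
Let $J=\{1,2\}$ and $\|\varepsilon\|<1/(1+K^2)$, so that $r_1,r_2>K^2\geq1$.

Since $a^*$ is strict, \eqref{eq:K} gives $|u_2(a_1,a_2^*)|\leq-Ku_1(a_1,a_2^*)$ for every $a_1\neq a_1^*$, and both sides vanish for $a_1=a_1^*$.
Averaging over $x_1$, and arguing in the same way for $y_2$, we obtain
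\begin{equation}\label{eq:strict}
|u_2(x)|\leq-Ku_1(x),\qquad|u_1(y)|\leq-Ku_2(y).
\end{equation}
In particular, $u_1(x)\leq0$ and $u_2(y)\leq0$.

By Pareto efficiency, $u_1(\sigma)$ and $u_2(\sigma)$ are not both positive; label the players so that $u_2(\sigma)\leq0$.
Then~\eqref{eq:D}, Lemma~\ref{lem:tradeoff}, and~\eqref{eq:strict} yield
\begin{align*}
\frac{D_1}{\varepsilon_2}+K\frac{D_2}{\varepsilon_1}
&=\big[u_1(\sigma)+Ku_2(\sigma)\big]+\big[r_2u_1(x)-Ku_2(x)\big]+\big[Kr_1u_2(y)-u_1(y)\big]\\
&\leq(r_2-K^2)\,u_1(x)+K(r_1-1)\,u_2(y)\leq0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:union}]
Let $\|\varepsilon\|<\delta/(\delta+nM)$, so that $\varepsilon_i/(1-\varepsilon_i)<\delta/(nM)$ for all $i\in J$.
For $S\subseteq J$, the match whose mutants are exactly the players in $S$ has probability
$w_S=\prod_{j\in S}\varepsilon_j\prod_{j\in J\setminus S}(1-\varepsilon_j)$.
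Let $\sigma^S=\wt z(\wt\theta_S,\theta^*_{-S})$ be the profile played in it.
Conditioning on the type of player $i\in J$ gives
\[
D_i=\frac{1}{\varepsilon_i}\sum_{S\ni i}w_S\,u_i(\sigma^S)-\frac{1}{1-\varepsilon_i}\sum_{S\not\ni i}w_S\,u_i(\sigma^S),
\]
and hence
\[
\sum_{i\in J}\varepsilon_iD_i=\sum_{S\subseteq J}w_S\,g_S(\sigma^S),
\qquad\text{where}\quad
g_S=\sum_{i\in S}u_i-\sum_{i\in J\setminus S}\frac{\varepsilon_i}{1-\varepsilon_i}\,u_i.
\]
The profile $\sigma^S$ is supported on pure profiles of the form $(a_S,a^*_{-S})$.
The function $g_S$ vanishes at $a^*$, and at every other such profile it is at most $-\delta+n\cdot\frac{\delta}{nM}\cdot M=0$.
Thus $g_S(\sigma^S)\leq0$ for every $S$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allp}]
Lemma~\ref{lem:criterion} and the identities~\eqref{eq:D} hold for every $p$, and the two preceding proofs make no assumption on $p$.
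\end{proof}


\end{document}
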